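# Exact semidefinite hierarchies for linear PDEs in one space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial integral equation (PIE) method gives semidefinite programs (SDPs) that are sufficient for stability of a linear PDE. We prove converse theorems for coupled ODE–hyperbolic–parabolic systems with polynomial coefficients. We determine exactly which decay rates the PIE test certifies. For parabolic, retarded and 2×2 hyperbolic systems it is necessary and sufficient, but for some stable hyperbolic systems it fails at every degree. Adding a finite memory of the boundary signals makes it exact for the whole class, both for the decay rate and for the H∞ norm. Under a gap condition, the certified decay rate converges exponentially in the degree. Finally, once dispersive equations are allowed, no semialgebraic hierarchy can be exact.

## 1. Previous results

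For ODEs, Lyapunov's matrix inequality and the bounded real lemma are necessary and sufficient. Peet [1] set out to build the same framework for PDEs. He proved that his SDP is sufficient for stability and reported, on numerical evidence, little or no conservatism. Later work treats H∞ analysis and control [2], other notions of stability [3] and well-posedness [4]. The SDPs in these papers are sufficient conditions, and I know of no converse for them.

The best converse results I know concern special classes.

- **Delay equations.** Polynomial converse functionals are studied in [5]. Bajodek, Seuret and Gouaisbaut [6] proved that the Bessel–Legendre hierarchy is necessary for a retarded equation with one delay, and estimated the order required. Neutral equations have an exact test based on the delay Lyapunov matrix [7].
- **Delay-independent stability and difference equations.** Exact LMI conditions are known for strong delay-independent stability [8], and for difference equations with commensurate delays [9] or two independent delays [10].
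- **PDEs.** For 2×2 hyperbolic systems there is an exact criterion in terms of characteristic roots [11]. For an ODE coupled to a heat equation, necessity of an LMI hierarchy is posed as a question in [12].

The new results are Theorems 1, 2, 4 and 5 and Corollary 3 below.

## 2. Setting and results

### 2.1 PI operators

Spaces are real and are complexified when needed. Write $L_2=L_2(0,1)$. A *PI operator* between spaces of the form $\mathbb R^m\times L_2^n$ is a map

$$(z,u)\mapsto\Big(P_0z+\int_0^1P_1u,\ \ P_2(s)z+N_0(s)u(s)+\int_0^sN_1(s,t)u(t)\,dt+\int_s^1N_2(s,t)u(t)\,dt\Big)$$

with polynomial parameters. Its *degree* is their largest degree, and $N_0$ is its *multiplier*. PI operators are closed under sums, adjoints and products, and $\deg RS\le\deg R+\deg S+1$.

Call a PI operator *finite* if $N_0=0$ and $N_1=N_2$. Finite operators form an ideal. Let $\Pi_d$ be the orthogonal projection onto $\mathbb R^m\times\{\text{polynomials of degree}\le d\}$. It is finite, and $F=\Pi_dF\Pi_d$ for finite $F$ of degree at most $d$.

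The cone used in [1] (where $m=0$) is

$$\Omega_d=\{Z_1^*Z_1+Z_2^*\,s(1-s)\,Z_2\},\qquad \Omega=\bigcup_d\Omega_d,$$

where the $Z_i$ are PI operators of degree at most $d$ with values in some $L_2^N$. Membership in $\Omega_d$ is an SDP constraint. Embedding vectors as constant functions shows that $Z^*Z\in\Omega$ for every PI operator $Z$. Also $Z^*\Omega Z\subset\Omega$.

**Theorem 1 (Positivstellensatz).** *Every self-adjoint coercive PI operator belongs to $\Omega$.*

### 2.2 The systems

The state is $x=(z,u,v)\in H=\mathbb R^m\times L_2^n\times L_2^p$. Any component may be absent. There is a finite-dimensional input $f$, which is absent in statements about stability.

Split $u=(u_1,\dots,u_J)$ into blocks and let $\Lambda=\operatorname{diag}(c_j(s)I)$. Block $j$ flows from $0$ to $1$ if $c_j>0$, and from $1$ to $0$ if $c_j<0$. Let $u_{\rm in}$ and $y$ be the inflow and outflow values of $u$. Put

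$$v_\partial=(v(0),v(1)),\qquad \nu v=(-(av')(0),(av')(1)),\qquad w=(z,u,v,y,f).$$

Inside $w$ we identify $v$ with $(v(0),v')$, so PI operators can act on $w$. The system is

$$\dot x=\big(0,\ -\Lambda u'+Au+B_1v+B_2v',\ (av')'+B_3u+B_4v+B_5v'\big)+\mathcal Fw, \tag{1}$$

$$u_{\rm in}=Ky+K_1(z,v_\partial)+K_2f,\qquad v_\partial\in Y,\qquad \nu v-K_3(z,y,v_\partial,f)\perp Y. \tag{2}$$

All coefficients are polynomial in $s$. The operator $\mathcal F$ is any finite operator, $K$ and the $K_i$ are any linear maps, and $Y\subset\mathbb R^{2p}$ is any subspace.

**Standing assumption.** At every $s\in[0,1]$, the speeds $c_j(s)$ are nonzero and pairwise distinct, and $a(s)+a(s)^T>0$.

The class includes:

- reaction–advection–diffusion systems with Dirichlet, Neumann, Robin, periodic or network conditions;
- hyperbolic balance laws;
- delay equations with several delays;
- interconnections of these of the form (1)–(2).

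A Dirichlet coupling of $v$ to $z$ is included by subtracting a polynomial multiple of $z$ from $v$.

By Lemma 7, the system with $f=0$ generates a $C_0$-semigroup $e^{t\mathbb A}$ on $H$. Let $\omega_0$ be its growth bound. Exponential stability means $\omega_0<0$.

### 2.3 Memory

Let $t_j(s)$ be the travel time from the inflow end of block $j$ to $s$, so $t_j'=1/c_j$. Let $\tau_j=\int_0^1|c_j|^{-1}$. Define

$$\Gamma=\sum_j\mathbb N_0\tau_j,\qquad \Gamma_r=\Gamma\cap[0,r),\qquad \Gamma_r^+=\{0\}\cup\bigcup_j(\Gamma_r+\tau_j).$$

The *lift of depth $r$* adds to block $j$ a state $h_{\ell,j}$ for each $\ell\in\Gamma_r$:

$$\dot h_{\ell,j}=-c_jh_{\ell,j}',\qquad h_{\ell,j}^{\rm in}=\eta_\ell,\qquad h_{\ell,j}^{\rm out}=\eta_{\ell+\tau_j},\qquad \eta_0=(y,f). \tag{3}$$

For each nonzero $\ell\in\Gamma_r^+$, use one of the outflow equations to define $\eta_\ell$. This gives a larger system of the form (1)–(2). The remaining outflow equations say that its outflow vector lies in a subspace $\mathcal Y$. The new states record the past of $(y,f)$. Depth $0$ is the original system, with $\mathcal Y=\mathbb R^n$.

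### 2.4 The tests

Fix $r$. Let $\mathcal D$ be the set of pairs $(x,f)$ for the lift with $u\in H^1$ and $v\in H^2$ that satisfy (2) and have outflow in $\mathcal Y$.

In the coordinates $(z,f,u(0),v(0),v'(0),u',v'')$, the set $\mathcal D$ is the kernel of a finite operator. Projecting orthogonally onto this kernel gives PI operators $\mathcal T,\mathcal A,\mathcal W$ with

$$x=\mathcal T\xi,\qquad \dot x=\mathcal A\xi,\qquad w=\mathcal W\xi,$$

where $\xi$ is unconstrained and $(x,f)$ ranges over $\mathcal D$.

> **Test $\mathsf L(\omega,r,d)$.** Find $\varepsilon>0$ and $P$ such that
> $$P-\varepsilon I\in\Omega_d,\qquad 2\omega\mathcal T^*P\mathcal T-\mathcal A^*P\mathcal T-\mathcal T^*P\mathcal A-\varepsilon\mathcal T^*\mathcal T\in\Omega_d.$$

Under the rank condition of [1], our coordinates and those of [1] are related by fixed PI operators in both directions. So $\mathsf L(0,0,d)$ is the test of [1], up to a constant shift of $d$.

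For a finite-dimensional output $\mathcal Cw$, with $\mathcal C$ finite, let $S_\gamma(w)=\gamma^2|f|^2-|\mathcal Cw|^2$. We identify a quadratic form with its operator.

> **Test $\mathsf G(\gamma,r,d)$.** Find a self-adjoint PI operator $P$ of degree at most $d$ such that
> $$\mathcal W^*S_\gamma\mathcal W-\mathcal A^*P\mathcal T-\mathcal T^*P\mathcal A\in\Omega_d.$$

### 2.5 Results

Let $\Phi_j$ map the inflow value of a solution of $c_j\psi'=A_{jj}\psi$ to its outflow value. Put

$$\Phi(\lambda)=\operatorname{diag}(e^{-\lambda\tau_j}\Phi_j),\qquad G_\lambda=\Phi(\lambda)K,\qquad \tilde G_\lambda=\Phi(\lambda)K_2.$$

Using these matrices for the lift of depth $r$, define the finite-dimensional quantity

$$\beta_r=\inf\big\{\omega:\ \exists\,D=\operatorname{diag}(D_j)>0\ \text{ with }\ (G_\omega y)^TD(G_\omega y)\le y^TDy\ \ \forall y\in\mathcal Y\big\}.$$

If there are no transport states, $\beta_r=-\infty$. For $r=0$, this is a weighted form of the dissipative boundary condition of Coron, Bastin and d'Andréa-Novel [13].

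**Theorem 2 (stability).**

*(a) For fixed $r$, the test $\mathsf L(\omega,r,d)$ is feasible for some $d$ if and only if $\omega>\max(\omega_0,\beta_r)$.*

*(b) We have $\limsup_{r\to\infty}\beta_r\le\omega_0$. Hence $\omega>\omega_0$ if and only if some $\mathsf L(\omega,r,d)$ is feasible. In particular, the system is exponentially stable if and only if some $\mathsf L(0,r,d)$ is feasible.*

*(c) If $\beta_r<\omega_0$, there are $C,c>0$ such that $\mathsf L(\omega_0+Ce^{-cd},r,d)$ is feasible for all large $d$.*

**Corollary 3 (the original test).** *Without memory, the test certifies every $\omega>\omega_0$ in each of these cases:*

1. *there are no transport states;*
2. *$K=0$;*
3. *$J=1$;*
4. *$J=2$ and $K$ is block antidiagonal.*

*There is an exponentially stable system in the class of [1] for which $\mathsf L(0,0,d)$ is infeasible for every $d$.*

Cases 1 and 4 cover the benchmark Examples 1–6 of [1].

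If $\omega_0<0$, then for each real $k$ and each $f$ there is a unique $(x,f)\in\mathcal D$ with $\dot x=ikx$. The H∞ norm $\gamma_*$ is the supremum of $|\mathcal Cw|/|f|$ over these harmonic solutions.

**Theorem 4 (H∞ norm).** *Suppose $\omega_0<0$, and let $\gamma>0$. If $\mathsf G(\gamma,r,d)$ is feasible, then $\gamma\ge\gamma_*$. If $\gamma>\gamma_*$, then for every large $r$ it is feasible for some $d$. Without transport states, one can take $r=0$ and also require $P-\varepsilon I\in\Omega$.*

Boundary inputs and outputs are allowed here, as in (2).

**Theorem 5 (impossibility).** *The class of [1] contains a family of dispersive systems, with data polynomial in $\alpha\in(1,2)$, whose set of exponentially stable parameters is uncountable and has empty interior. Hence any countable collection of sufficient stability tests, each accepting a semialgebraic set of parameters, misses uncountably many stable systems.*

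By Tarski–Seidenberg, this applies to every hierarchy of linear or bilinear matrix inequalities whose data are rational in the coefficients.

**Scope.** The constants in Theorem 2(c) depend on the system and are not estimated. The lift uses the integer relations among the $\tau_j$. Vanishing or crossing speeds are not treated.

## 3. Proof of Theorem 1

We first record a form of Bessel's inequality. Let $F$ be finite and self-adjoint of degree at most $d$, and suppose $\varepsilon I+F\ge0$ with $\varepsilon>0$. Then

$$\varepsilon I+F=\big(\sqrt\varepsilon\,(I-\Pi_d)+(\varepsilon\Pi_d+F)^{1/2}\big)^2\in\Omega_{2d}. \tag{4}$$

**Step 1: integral operators are negligible modulo finite operators.** Write $R\preceq S$ if $S-R$ is an element of $\Omega$ plus a finite operator. The factor $\mathbb R^m$ then plays no role. Following a standard construction for quadratic modules [14], put

$$|R|=\inf\{c>0:R^*R\preceq c^2I\}.$$

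This is submultiplicative. It is subadditive because $(R+S)^*(R+S)\preceq(1+t)R^*R+(1+t^{-1})S^*S$ for $t>0$. It vanishes on finite operators.

If $R=R^*$ and $c>|R|$, then

$$2c(cI\pm R)=(cI\pm R)^2+(c^2I-R^2)\succeq0. \tag{5}$$

In particular, $|S|^2\le|S^*S|$.

Since $1-s^2=(1-s)^2+2s(1-s)$, we have $|s|\le1$. Likewise $|1-s|\le1$. Every polynomial multiplier therefore has finite seminorm.

Let $(Vu)(s)=\int_0^su$. Integration by parts gives $V^*V=V^*(1-s)+(1-s)V$. Thus

$$4(1-s)^2-V^*V=(V-2(1-s))^*(V-2(1-s)),$$

and $|V|\le2$. Expanding the kernel $(s-t)^k/k!$ of $V^{k+1}$ by the binomial theorem gives $|V^{k+1}|\le2^{k+1}/k!$.

The operator $V+V^*$ is finite, so $|V^k|^2\le|(V^k)^*V^k|=|V^{2k}|$. Consequently

$$|V|\le|V^{2^l}|^{2^{-l}}\longrightarrow0.$$

A PI operator with zero multiplier is a finite operator plus a sum of terms $p_1(s)Vp_2(s)$. Its seminorm is therefore zero.

Now let $R\ge3\varepsilon I$. It differs from its multiplier $N_0$ by a compact operator, so $N_0(s)\ge3\varepsilon I$ on $[0,1]$. By the matrix Markov–Lukács theorem [15], a matrix polynomial that is positive semidefinite on $[0,1]$ equals $Z_1^TZ_1+s(1-s)Z_2^TZ_2$ with polynomial $Z_i$. Applying this to $N_0-3\varepsilon I$, and (5) to $R-N_0$, gives $R-2\varepsilon I\succeq0$.

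Take $\Pi=\Pi_d$ with $d$ large, and put $\Pi^\perp=I-\Pi$. Compression removes the finite remainder:

$$\Pi^\perp(R-2\varepsilon I)\Pi^\perp\in\Omega.$$

**Step 2: an approximate Schur complement.** For $X=\Pi^\perp X\Pi$ we have $(I+X)^{-1}=I-X$ and

$$(I+X)^*R(I+X)=\Pi^\perp(R-2\varepsilon I)\Pi^\perp+R_X,$$

where

$$R_X=2\varepsilon\Pi^\perp+(\Pi+X)^*R(\Pi+X)+\Pi^\perp R(\Pi+X)+(\Pi+X)^*R\Pi^\perp.$$

By coercivity, some such $X$ solves $\Pi^\perp R(\Pi+X)=0$. For this $X$, we have $R_X\ge2\varepsilon I$.

Replace $X$ by $\Pi_{d'}X$ with $d'$ large. Then $X$ is finite, $R_X\ge0$ still holds, and $R_X-2\varepsilon I$ is finite. By (4), $R_X\in\Omega$. Conjugating by $I-X$ gives $R\in\Omega$. ∎

## 4. Dissipation forms

In Sections 4 and 5 the notation refers to a lift of fixed depth. Define

$$W=\{(z,u,v,y,f):u\in L_2,\ v\in H^1,\ v_\partial\in Y,\ y\in\mathcal Y\},\qquad Ew=x=(z,u,v).$$

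In $W$, the vector $y$ is independent of $u$, so $\ker E$ consists of the pairs $(y,f)$. The set $\mathcal D$ is dense in $W$, because thin boundary layers can prescribe the traces of $u$ and $v'$.

A *PI form* on $W$ is the restriction of the quadratic form of a PI operator $R$. The orthogonal projection $\Pi_W$ onto $W$ is the identity minus a finite operator. Applying Theorem 1 to $\Pi_WR\Pi_W+I-\Pi_W$ gives

$$\text{if a PI form }Q\text{ is coercive on }W,\text{ then }\mathcal W^*Q\mathcal W\in\Omega. \tag{6}$$

Call a self-adjoint PI operator $P$ on $H$ *admissible* if

$$Q^P_\omega(w)=2\omega\langle Px,x\rangle-2\operatorname{Re}\langle Px,\dot x\rangle$$

extends from $\mathcal D$ to a PI form on $W$.

Let $\mathcal U$ be the space of $\psi=(\psi_z,\psi_u,\psi_v)$ with $\psi_u,\psi_v\in H^1$ and $(\psi_v)_\partial\in Y$. Polynomial vectors are dense in $\mathcal U$, and $\mathcal U$ is dense in $H$. In $\langle\dot x,\psi\rangle$, integrate the two leading terms by parts. They become

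$$\langle u,(\Lambda\psi_u)'\rangle-[\psi_u^T\Lambda u]_0^1-\langle av',\psi_v'\rangle+K_3(z,y,v_\partial,f)\cdot(\psi_v)_\partial.$$

Here and below, boundary values of $u$ are read as $y$ and the expression for $u_{\rm in}$ in (2). So $\langle\dot x,\psi\rangle$ extends to a bounded bilinear form $\mathfrak a(w,\psi)$ on $W\times\mathcal U$.

For polynomial $\psi\in\mathcal U$, the operator $\psi\otimes\psi$ is admissible. Its form is finite and vanishes on $\ker E$:

$$Q_\omega^{\psi\otimes\psi}(w)=2\langle x,\psi\rangle\big(\omega\langle x,\psi\rangle-\mathfrak a(w,\psi)\big). \tag{7}$$

Call a form *essentially positive* if it is a coercive form plus a compact form. Weak lower semicontinuity gives the following fact.

> **(W)** If $Q$ is essentially positive, $\|w_N\|=1$ and $\limsup Q(w_N)\le0$, then a subsequence converges weakly to some $w\ne0$ with $Q(w)\le0$.

If $Q$ is essentially positive and is positive definite on $\ker E$, it follows that

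$$Q(w)+N\|\Pi_Nx\|^2\ \text{ is coercive for large }N. \tag{8}$$

Indeed, otherwise (W) produces a nonzero $w\in\ker E$ with $Q(w)\le0$.

For symmetric $D=\operatorname{diag}(D_j)$, define on $\ker E$

$$b_{\omega,D}(y,f)=y^TDy-(G_\omega y+\tilde G_\omega f)^TD(G_\omega y+\tilde G_\omega f).$$

With no input and $\omega>\beta_r$, some $D>0$ makes this form positive definite, because increasing $\omega$ strictly shrinks each block of $G_\omega y$.

**Lemma 6.** *Let $S$ be a finite form, and suppose $S+b_{\omega,D}$ is positive definite on $\ker E$. Then there is an admissible $P$ such that $S+Q^P_\omega$ is essentially positive, and positive definite on $\ker E$. If $D>0$, then $P$ can be taken coercive.*

*Proof.* Solve

$$(c_jM_j)'+M_j(A_{jj}-\omega)+(A_{jj}-\omega)^TM_j=-2\delta I \tag{9}$$

with $|c_j|M_j=D_j$ at the outflow end.

If $\delta=0$, then $\psi^Tc_jM_j\psi$ is constant along solutions of $c_j\psi'=(A_{jj}-\omega)\psi$. In that case $M=\operatorname{diag}(M_j)$ satisfies $[u^TM\Lambda u]_0^1=b_{\omega,D}$ on $\ker E$, and $M>0$ if $D>0$. Fix a small $\delta>0$ for which the strict inequalities persist.

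Define a skew-symmetric matrix $\Xi(s)$ by $\Xi_{jj}=0$ and

$$\Xi_{ij}=-\frac{M_iA_{ij}+A_{ji}^TM_j}{c_i-c_j}\qquad(i\ne j).$$

Then

$$\Theta:=(M\Lambda)'+M(A-\omega)+(A-\omega)^TM+\Lambda\Xi-\Xi\Lambda=-2\delta I.$$

Replace $M$ and $\Xi$ by $C^1$-close polynomials of the same structure, so that $\Theta\le-\delta I$ and the other strict inequalities persist. Put

$$\mathcal K=\tfrac12(\Xi V-V^*\Xi),\qquad P=\operatorname{diag}(I,\ M+\mathcal K,\ \kappa I).$$

We have $(\mathcal Ku)'=\Xi u+\frac12\Xi'Vu$. Integration by parts shows that $P$ is admissible and

$$Q^P_\omega=-\langle\Theta u,u\rangle-2\langle Mu,B_2v'\rangle+2\kappa\langle av',v'\rangle+\text{a compact form}.$$

Each term in the compact form has a factor that is finite-dimensional, is an integral operator applied to $u$, or is $v$ itself.

For large $\kappa$, this form is essentially positive. On $\ker E$ only the term $[u^TM\Lambda u]_0^1$ survives, which gives the second assertion.

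If $M>0$, adding $N\Pi_N$ on the $u$-component makes $P$ coercive for large $N$. By (7), this preserves both properties. ∎

**Lemma 7.**

*(i) The operator $\mathbb A$ generates a $C_0$-semigroup. For some admissible coercive $P$, some $\omega_1$ and some $c>0$,*

$$Q^P_{\omega_1}(w)\ge c\|w\|^2\qquad(x\in D(\mathbb A)). \tag{10}$$

*(ii) Every lift has the same growth bound as the original system. Its classical solutions lie in $\mathcal D$ for $t\ge t_0:=r+\max\tau_j$.*

*(iii) If $\psi\in D(\mathbb A^*)$, then $\psi\in\mathcal U$, and $\mathfrak a(w,\psi)=\langle x,\mathbb A^*\psi\rangle$ when $f=0$. Generalized eigenvectors of $\mathbb A^*$ are analytic on $[0,1]$.*

*(iv) If $\mathfrak a(w,\psi)=\lambda\langle x,\psi\rangle$ for all polynomial $\psi\in\mathcal U$, then $w\in\mathcal D$ and $\dot x=\lambda x$.*

*Proof.* The generator is defined without the constraint $y\in\mathcal Y$, so we drop that constraint in (i) and (iii).

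(i) For large $\omega$, Lemma 6 applies with $D=I$ and $S=0$. Use (8) and increase $\omega$ to obtain (10).

Consider the map from $\mathbb R^m\times H^1\times H^2$ that sends $x$ to $\lambda x-\dot x$ together with the $n+2p$ boundary residuals. It is a compact perturbation of the isomorphism

$$x\mapsto(z,\Lambda u',-av'',u(0),v(0),v'(0)),$$

so it has index zero. By (10) it is injective for $\lambda>\omega_1$, hence surjective. The Lumer–Phillips theorem applies in the norm defined by $P$.

(ii) For $t\ge t_0$ we have $h_{\ell,j}(t,s)=\eta_0(t-\ell-t_j(s))$, so all equations in (3) hold. Integrating (10) for the original system bounds $\int_{t-t_0}^t|\eta_0|^2$, and hence $\|h(t)\|^2$, by a constant times the squared norm of the original state at time $t-t_0$. The original system is unaffected by $h$, so the growth bounds agree.

(iii) Testing against compactly supported $u$ and $v$ gives

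$$(\Lambda\psi_u)'\in L_2,\qquad (a^T\psi_v'-B_2^T\psi_u-B_5^T\psi_v)'\in L_2.$$

Thus $\psi_u\in H^1$ and $\psi_v\in H^2$.

Next test against boundary layers $v$ that tend to $0$ in $H^1$, have $v_\partial=0$, and have a prescribed flux $\nu v\in Y^\perp$. This gives $(\psi_v)_\partial\in Y$. The identity holds on $D(\mathbb A)$ and extends by density.

A Jordan chain of $\mathbb A^*$ satisfies a linear ODE system with polynomial coefficients and polynomial forcing. The system can be solved for $\psi_u'$ and $\psi_v''$ throughout $[0,1]$, so its solutions are analytic there.

(iv) The identity extends to all $\psi\in\mathcal U$. Compactly supported $\psi$ give the regularity and the differential equations. Undoing the integration by parts gives $y=u_{\rm out}$ and (2). ∎

## 5. Proof of Theorem 2(a) and (c)

**Lemma 8.** *Let $\sigma>\beta_r$. Suppose $H=H_1\oplus H_2$, where both closed subspaces are invariant under $e^{t\mathbb A^*}$, the space $H_1$ has a finite basis $\psi_1,\dots,\psi_N$, and the growth bound on $H_2$ is less than $\sigma$. Put $\Psi x=(\langle x,\psi_i\rangle)_i$. Then there are an admissible coercive $P_1$ and $\kappa>0$ such that $Q_\sigma^{P_1}+\kappa|\Psi x|^2$ is coercive on $W$.*

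*Proof.* Lemma 6 and (8) give an admissible coercive $P$ and finitely many $\chi_i\in H$ such that $Q^P_\sigma+\sum_i\langle x,\chi_i\rangle^2$ is coercive. Split each $\chi_i$ along $H_1\oplus H_2$. It then suffices to approximate $\langle x,\chi\rangle^2$, for $\chi\in H_2$, by sums of forms (7), in the norm of forms on $W$.

By density we may assume $\chi\in H_2\cap D(\mathbb A^*)$. Put $\psi(t)=e^{t(\mathbb A^*-\sigma)}\chi$. By Lemma 7(iii),

$$\langle x,\chi\rangle^2=-\int_0^\infty\frac d{dt}\langle x,\psi(t)\rangle^2dt=\int_0^\infty2\langle x,\psi(t)\rangle\big(\sigma\langle x,\psi(t)\rangle-\mathfrak a(w,\psi(t))\big)dt.$$

Both $\psi(t)$ and $\mathbb A^*\psi(t)$ are continuous and decay exponentially. The integral is therefore a norm limit of finite Riemann sums. In such a sum, approximate each $\psi(t_i)$ in $\mathcal U$ by a polynomial. The resulting positive multiples of $\psi\otimes\psi$ are added to $P$. ∎

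**Sufficiency in (a).** If $\omega>\max(\omega_0,\beta_r)$, apply Lemma 8 with $\sigma=\omega$ and $H_1=0$. For small $\varepsilon$, both $P_1-\varepsilon I$ and $Q_\omega^{P_1}-\varepsilon\|x\|^2$ are coercive. Theorem 1 and (6) show that the test is feasible.

**Necessity in (a).** Suppose the test is feasible, and put $\sigma=\omega-\varepsilon/(2\|P\|)$. Then $Q:=Q^P_\sigma\ge0$ on $\mathcal D$. Lemma 7(ii) and Gronwall's inequality give $\omega_0\le\sigma$.

To prove $\beta_r\le\sigma$, write $P=M+\mathcal K$, where $M$ is the multiplier. First test $Q$ on

$$x_k=(0,\ \chi e^{iks}p_1,\ \chi e^{iks}p_2),$$

with real $\chi\in C_c^\infty(0,1)$ and constant complex vectors $p_1,p_2$. Note that $\mathcal Kx_k\to0$ as $|k|\to\infty$.

1. The limit of $k^{-2}Q$ is $2\operatorname{Re}\int\chi^2(M_{vu}p_1+M_{vv}p_2)^*ap_2$. It is nonnegative for every $p_1$, so $M_{vu}=0$.

2. Take $p_2=0$. The limits of $k^{-1}Q$ as $k\to\pm\infty$ show that $p_1^*M_{uu}\Lambda p_1$ is always real. So $M_{uu}$ commutes with $\Lambda$, and $M_{uu}=\operatorname{diag}(M_j)$ with $M_j>0$.

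3. Take $p_2=0$ and $p_1$ in block $j$. The derivative of $(\mathcal Kx_k)_u$ is $\Xi u+o(1)$, where $\Xi$ is the $uu$-block of $N_1(s,s)-N_2(s,s)$. This matrix is skew-symmetric because $P=P^*$. After integration by parts, its contribution is a multiple of $\operatorname{Re}\int c_j\chi^2p_1^*\Xi p_1=0$. The limit of $Q$ therefore gives
$$(c_jM_j)'+M_j(A_{jj}-\sigma)+(A_{jj}-\sigma)^TM_j\le0.$$
Let $D^{\rm in}$ and $D^{\rm out}$ collect the values of $|c_j|M_j$ at the inflow and outflow ends. Integrating along solutions of $c_j\psi'=(A_{jj}-\sigma)\psi$ yields
$$\Phi(\sigma)^TD^{\rm out}\Phi(\sigma)\le D^{\rm in}.$$

Now fix $y\in\mathcal Y$. Choose $x_\delta=(0,u_\delta,v_\delta)\in\mathcal D$ supported in boundary layers of width $\delta$, as follows. The function $u_\delta$ has outflow $y$ and inflow $Ky$. The function $v_\delta$ has amplitude $O(\delta)$, zero boundary values, and the flux required by (2).

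Then $u_\delta\to0$ in $L_2$, $v_\delta\to0$ in $H^1$, $\mathcal Kx_\delta\to0$ uniformly, and $\dot x_\delta$ is bounded in $L_1$. Only the transport boundary term survives:

$$0\le\lim_{\delta\to0}Q=y^TD^{\rm out}y-(Ky)^TD^{\rm in}(Ky).$$

Together with step 3, this gives $\beta_r\le\sigma$. ∎

**Proof of (c).** For any $\sigma>\beta_r$, Lemma 6, (8) and Lemma 7(ii) give, for $t\ge t_0$,

$$\|e^{t\mathbb A}x\|^2\le Ce^{2\sigma t}\|x\|^2+C_t\int_{t_0}^t\|\Pi_Ne^{t'\mathbb A}x\|^2dt'.$$

The integral tends to zero along weakly null sequences of $x$. So the essential growth bound is at most $\beta_r$.

Fix $\sigma\in(\beta_r,\omega_0)$. A semigroup with essential growth bound below $\sigma$ splits into a finite-dimensional part and a part with growth bound below $\sigma$ [16, §V.3]. Apply this to the adjoint semigroup. Lemma 8 then gives

$$Q_\sigma^{P_1}+\kappa|\Psi x|^2\ge4\varepsilon\|w\|^2.$$

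By Lemma 7(iii), $(\mathfrak a(w,\psi_i))_i=B\Psi x$ for an $N\times N$ matrix $B$ whose eigenvalues have real part at most $\omega_0$. The $\psi_i$ are analytic. Bernstein's approximation theorem, followed by an affine correction of the endpoint values, gives polynomials $\psi_{i,d}\in\mathcal U$ of degree at most $d$ with $H^1$-error $O(q^d)$, for some $q<1$. Let $\Psi_d$ be the corresponding map.

For $\omega=\omega_0+\delta$ with $0<\delta\le1$, put

$$X=\kappa\int_0^\infty e^{t(B-\omega)^T}e^{t(B-\omega)}dt,\qquad P=P_1+\Psi_d^*X\Psi_d.$$

Then $X\ge0$, $\|X\|\le C\delta^{-2N}$, and $X(\omega-B)+(\omega-B)^TX=\kappa I$. Hence $F_d:=Q_\omega^{\Psi_d^*X\Psi_d}$ is a finite form of degree $O(d)$ whose distance from $\kappa|\Psi x|^2$ is at most $C\delta^{-2N}q^d$.

Fix a finite form $F$ within distance $\varepsilon$ of $\kappa|\Psi x|^2$. For a small fixed $\varepsilon'>0$, write

$$Q_\omega^P-\varepsilon'\|x\|^2=\big[Q_\sigma^{P_1}+F-2\varepsilon\|w\|^2-\varepsilon'\|x\|^2\big]+2(\omega-\sigma)\langle P_1x,x\rangle+\big[2\varepsilon\|w\|^2+F_d-F\big].$$

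The first bracket is a fixed coercive form. The middle term is a positive multiple of a fixed element of $\Omega$. Both have certificates of fixed degree.

The last bracket is nonnegative once $C\delta^{-2N}q^d\le\varepsilon$. By (4), it then has a certificate of degree $O(d)$. Also $P-\varepsilon'I\in\Omega_{O(d)}$. So degree $O(d)$ suffices for a margin $\delta$ of order $q^{d/(2N)}$. ∎

## 6. Proof of Theorem 2(b) and Corollary 3

From now on, $G_\lambda$ and $\tilde G_\lambda$ refer to the original system. Let $\mathbb T$ be the closure of the group $\{\operatorname{diag}(e^{-ik\tau_j}I):k\in\mathbb R\}$. By recurrence, each element of $\mathbb T$ is a limit along a sequence $k\to+\infty$.

**Lemma 9 (high-frequency solutions).** *Let $\sigma\in\mathbb R$ and $\theta\in\mathbb T$, and suppose $y=\theta(G_\sigma y+\tilde G_\sigma f)$. For the original system there are $(x_k,f)\in\mathcal D$, along a sequence $k\to\infty$, such that*

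$$(\sigma+ik)x_k-\dot x_k\to0\ \text{ in }H,\qquad w_k\rightharpoonup w^0:=(0,0,0,y,f).$$

*If $y\ne0$, then $\liminf\|x_k\|>0$.*

*Proof.* Choose $k\to\infty$ with $\operatorname{diag}(e^{-ik\tau_j}I)\to\theta$. Solve $c_j\psi_j'=(A_{jj}-\sigma)\psi_j$ with inflow $(Ky+K_2f)_j$, and put $u_j^0=e^{-ikt_j}\psi_j$. The outflow of $u^0$ tends to $y$, and $u^0\rightharpoonup0$.

Write $\mathcal Fw^0=(g_z,g_u,g_v)$, and set

$$z=\frac{g_z}{ik},\qquad u_l=u_l^0+\frac1{ik}\Big((g_u)_l+\sum_{j\ne l}\frac{A_{lj}u_j^0}{1-c_l/c_j}\Big).$$

Differentiation gives $(\sigma+ik)u+\Lambda u'-Au-g_u=O(1/k)$.

Next solve $ikv-(av')'=B_3u^0+g_v$ with the boundary conditions for $v$ in (2). Put $\|v\|_k^2=k\|v\|^2+\|v'\|^2$. Then

$$\|v\|^2+|v_\partial|^2\le Ck^{-1/2}\|v\|_k^2.$$

The numerical range of $a$ lies in a compact subset of the open right half-plane. So for large $k$, the sesquilinear form of this problem has modulus at least $c\|v\|_k^2$ on the diagonal. The Lax–Milgram theorem gives a solution with $\|v\|_k=O(k^{-1/4})$. In particular, $v\to0$ in $H^1$.

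The inflow condition now holds up to $o(1)$. Correct it by adding to $u_j$ a term $o(1)\,\chi_je^{-ikt_j}$, where $\chi_j$ is affine, equal to $1$ at the inflow end and $0$ at the outflow end. This leaves the outflow unchanged and alters the residual by $o(1)$.

Finally $w_k\rightharpoonup w^0$, so $\mathcal Fw_k\to\mathcal Fw^0$ and the full residual tends to zero. Also $\|x_k\|\to\|(\psi_j)_j\|$, which is nonzero if $y\ne0$. ∎

The resolvent of $\mathbb A$ is bounded on each line $\operatorname{Re}\lambda=\sigma>\omega_0$. Lemma 9 with $f=0$ therefore gives

$$I-\theta G_\sigma\ \text{ is invertible for all }\sigma>\omega_0,\ \theta\in\mathbb T. \tag{11}$$

### The boundary forms that memory provides

The use of delayed copies of a signal to remove conservatism follows Bliman [8].

For the lift, the vectors $\eta_\ell=(y_\ell,f_\ell)$ with $\ell\in\Gamma_r^+$ are free coordinates on $\ker E$. We have

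$$b_{\omega,D}=\sum_j\big(o_j^TD_jo_j-\iota_j^TD_j\iota_j\big),$$

where

$$o_j=\big((y_0)_j,\ (\eta_{\ell+\tau_j})_{\ell\in\Gamma_r}\big),\qquad \iota_j=e^{-\omega\tau_j}\big((G_0y_0+\tilde G_0f_0)_j,\ (\eta_\ell)_{\ell\in\Gamma_r}\big).$$

Fix $\omega$. Let $\mathfrak B$ be the space of these forms over all depths, and let $\mathfrak B_+$ be the cone obtained from $D\ge0$. Padding $D$ with zeros shows that a form available at one depth is available at all larger depths.

Rescale $\eta_\ell$ to $e^{\omega\ell}\eta_\ell$, keeping the same name. For a linear map $L$ of finitely many of these variables, let $L^{[\ell]}$ be $L$ with all indices increased by $\ell$. Define the residual $\rho$ blockwise by

$$\rho_j=\big(y_0-G_\omega y_{\tau_j}-\tilde G_\omega f_{\tau_j}\big)_j.$$

We claim that, for every $\ell\in\Gamma$,

$$|L^{[\ell]}|^2-|L|^2\in\mathfrak B_+,\qquad |\rho^{[\ell]}|^2\in\mathfrak B_+. \tag{12}$$

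To see this, take $D_j$ to be the form $e^{2\omega\tau_j}|L((e^{\omega\ell}h_{\ell,j})_\ell)|^2$ and the other blocks zero. This produces $|L^{[\tau_j]}|^2-|L|^2$, and telescoping gives the first claim.

Next take each $D_j$ to be $|u_j-((G_0,\tilde G_0)h_{0,j})_j|^2$. This vanishes on $\iota_j$ and equals $|\rho_j|^2$ on $o_j$. So $|\rho|^2\in\mathfrak B_+$, and the first claim gives the second.

### Proof of Theorem 2(b)

Let $\omega>\sigma>\omega_0$, with no input. By (11) and compactness, $(I-G_\lambda)^{-1}$ is bounded on $\operatorname{Re}\lambda\ge\sigma$. For large $\operatorname{Re}\lambda$, its Neumann series is an absolutely convergent sum $\sum_{\ell\in\Gamma}R_\ell e^{-\lambda\ell}$. By Cauchy's theorem,

$$R_\ell=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T(I-G_{\sigma+it})^{-1}e^{(\sigma+it)\ell}\,dt,$$

so $\|R_\ell\|\le Ce^{\sigma\ell}$. Since $|\Gamma_r|=O(r^J)$, we get $\sum_\ell\|R_\ell\|e^{-\omega\ell}<\infty$.

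Truncating this inverse gives an identity with finite sums,

$$y_0=\sum_{\ell<r_1}e^{-\omega\ell}R_\ell\,\rho^{[\ell]}+\sum_\ell C_\ell y_\ell,\qquad c:=\sum_\ell\|C_\ell\|\le\tfrac12.$$

By Cauchy–Schwarz, for large $\kappa$,

$$b:=\kappa\sum_{\ell<r_1}|\rho^{[\ell]}|^2+2c\sum_\ell\|C_\ell\|\big(|y_\ell|^2-|y_0|^2\big)\ge(1-2c^2)|y_0|^2\ge\tfrac12|y_0|^2.$$

By (12), $b=b_{\omega,D}$ with $D\ge0$ at every large depth $r$.

It remains to make $D$ definite. Choose $\mu\in(0,1)$ with $\mu^{\min\tau_j}\le1/J$. Some diagonal $D^0>0$ produces the form

$$|y_0|^2-|G_\omega y_0|^2+\sum_j\sum_{\ell\in\Gamma_r}\mu^\ell\big(|y_{\ell+\tau_j}|^2-|y_\ell|^2\big).$$

Every nonzero $\ell\in\Gamma_r$ has a predecessor $\ell-\tau_j\in\Gamma_r$, and $\mu^{\ell-\tau_j}\ge J\mu^\ell$. So this form is at least $-C|y_0|^2$. For small $\varepsilon$, the matrix $D+\varepsilon D^0>0$ shows that $\beta_r\le\omega$. ∎

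### Proof of Corollary 3

In cases 1 and 2, $\beta_0=-\infty$.

In cases 3 and 4, $\det(I-G_\lambda)$ has the form $\det(I-e^{-\lambda\tau}N)$. Here $\tau=\tau_1$ and $N=G_0$ in case 3, and $\tau=\tau_1+\tau_2$ and $N=(G_0)_{12}(G_0)_{21}$ in case 4. By (11), $G_\sigma$ has spectral radius below $1$ for $\sigma>\omega_0$. The matrix $D=\sum_{i\ge0}(G_\sigma^i)^TG_\sigma^i$ is block diagonal and shows that $\beta_0\le\sigma$. Theorem 2(a) applies.

For the counterexample, take

$$\dot u_1=-u_1',\qquad \dot u_2=-\tfrac12u_2',\qquad u_1(0)=u_2(0)=u_1(1)-\tfrac12u_2(1).$$

The rank condition of [1] holds because $I-K$ is invertible. The common inflow satisfies $g(t)=g(t-1)-\frac12g(t-2)$. The characteristic roots have modulus $2^{-1/2}$, so the system is exponentially stable.

For $y=(1,-1)$ and $\omega\le0$, both entries of $G_\omega y$ are at least $3/2$. No positive diagonal $D$ works, so $\beta_0\ge0$. By Theorem 2(a), $\mathsf L(0,0,d)$ is never feasible. ∎

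## 7. Proof of Theorem 4

We need a Kalman–Yakubovich–Popov lemma whose storage function has finite rank. The finite-dimensional step is Rantzer's argument [17].

**Lemma 10.** *Let $Q$ be an essentially positive form on a real Hilbert space $W$, and let $e_i,\dot e_i$ $(i\ge1)$ be bounded linear functionals. Suppose $Q(w)>0$ for every nonzero complex $w$ such that, for some $\zeta$ with $|\zeta|=1$,*

$$(1-\zeta)\dot e_i(w)=(1+\zeta)e_i(w)\quad\text{for all }i. \tag{13}$$

*Then for some $N$ and some real symmetric matrix $X$, the form $Q-2\sum_{i,j\le N}X_{ij}e_i\dot e_j$ is coercive.*

*Proof.* For some $N$, we have $Q(w)\ge\|w\|^2/N$ whenever (13) holds for $i\le N$ and some $\zeta$. Otherwise (W) and compactness of the circle contradict the hypothesis.

Let $e$ and $\dot e$ collect the first $N$ functionals. The form $Q$ is coercive on $W_0=\ker e\cap\ker\dot e$. So $W=W_0\oplus W_1$, where $W_1$ is the finite-dimensional $Q$-orthogonal complement. It suffices to make $Q-2e^TX\dot e$ positive definite on $W_1$.

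Suppose this is impossible, and regard $Q,e,\dot e$ as matrices on $W_1$. Separation from the positive definite cone gives a nonzero $\Sigma=RR^T$ with

$$\operatorname{tr}(Q\Sigma)\le0,\qquad e\Sigma\dot e^T+\dot e\Sigma e^T=0.$$

The second identity says that $(\dot e-e)R$ and $(\dot e+e)R$ have the same row Gram matrix. Hence $(\dot e-e)R=(\dot e+e)RU$ for an orthogonal $U$.

Let $\xi_l$ be an orthonormal complex eigenbasis of $U$. Each $R\xi_l$ satisfies (13) for $i\le N$, and they are not all zero. Thus $\operatorname{tr}(Q\Sigma)=\sum_lQ(R\xi_l)>0$, a contradiction. ∎

**Feasibility implies $\gamma\ge\gamma_*$.** A harmonic solution extends to the lift with $\eta_\ell=e^{-ik\ell}\eta_0$. On it, $\operatorname{Re}\langle Px,\dot x\rangle=0$. The test therefore gives $S_\gamma(w)\ge0$.

For the converse, let $\gamma>\gamma_*$ and set $\omega=0$.

**Step 1: the gain at infinite frequency.** Suppose $y=\theta(G_0y+\tilde G_0f)$, and take $x_k$ from Lemma 9. Let $\delta_k\in D(\mathbb A)$ be its difference from the exact harmonic solution with input $f$.

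Then $(ik-\mathbb A)\delta_k\to0$, so $\delta_k\to0$ by stability. By (10),

$$c\|w(\delta_k)\|^2\le2\omega_1\langle P\delta_k,\delta_k\rangle+2\operatorname{Re}\langle P\delta_k,(ik-\mathbb A)\delta_k\rangle\to0.$$

Hence $|\mathcal Cw^0|\le\gamma_*|f|$. By (11), $f=0$ forces $y=0$. So $S_\gamma$, as a form in $\eta=(y,f)$, is positive definite on the kernel of

$$\hat\rho(\theta)=(I-\theta G_0,\ -\theta\tilde G_0).$$

By compactness there are $\kappa,\varepsilon>0$ such that

$$S_\gamma+\kappa\hat\rho(\theta)^*\hat\rho(\theta)-\varepsilon I>0\qquad(\theta\in\mathbb T). \tag{14}$$

**Step 2: a boundary certificate.** The group $\mathbb T$ is the dual of the free abelian group $\sum_j\mathbb Z\tau_j$, so it is a torus. Write $\theta^\ell$ for its characters. Dritschel's theorem [18] states that a strictly positive matrix trigonometric polynomial on a torus equals $\hat L^*\hat L$ for a rectangular matrix trigonometric polynomial $\hat L=\sum_\ell L_\ell\theta^\ell$.

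Apply this to (14). After multiplying $\hat L$ by a character, all its exponents lie in $\Gamma$. Put $L=\sum_\ell L_\ell\eta_\ell$.

Assign to a form $\sum\eta_\ell^*B_{\ell\ell'}\eta_{\ell'}$ the symbol $\sum B_{\ell\ell'}\theta^{\ell'-\ell}$. Then

$$S_\gamma(\eta_0)+\kappa|\rho|^2-\varepsilon|\eta_0|^2-|L|^2$$

has symbol zero. Two index pairs in $\Gamma^2$ with the same difference have a common forward translate. So, on real vectors, a form with symbol zero is a sum of differences between real quadratic forms and their shifts. Every real quadratic form is a difference of sums of squares, so by (12) such differences lie in $\mathfrak B$.

Since also $|\rho|^2\in\mathfrak B$, there is $b\in\mathfrak B$ with $S_\gamma+b\ge\varepsilon|\eta_0|^2$.

Fix any large $r$, and add to $b$ a small positive multiple of $\sum_{\ell\in\Gamma_r^+}(|\eta_\ell|^2-|\eta_0|^2)$, which is available at depth $r$. We obtain $D$ such that $S_\gamma+b_{0,D}$ is positive definite on $\ker E$.

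**Step 3: finite frequencies.** Lemma 6 gives an admissible $P_0$ such that $Q=S_\gamma+Q_0^{P_0}$ is essentially positive, and positive definite on $\ker E$. Let $(\psi_i)$ be a basis of the polynomial vectors in $\mathcal U$, and put

$$e_i(w)=\langle x,\psi_i\rangle,\qquad \dot e_i(w)=\mathfrak a(w,\psi_i).$$

For $\zeta=1$, condition (13) says that $w\in\ker E$. For $\zeta\ne1$, Lemma 7(iv) shows that $w$ is a harmonic solution. Then $Q(w)=S_\gamma(w)\ge(\gamma^2-\gamma_*^2)|f|^2$, and $f\ne0$ if $w\ne0$.

Lemma 10 therefore applies. With $P=P_0+\sum X_{ij}\psi_i\otimes\psi_j$, the form $S_\gamma+Q_0^P$ is coercive on $W$. By (6), the test is feasible.

**No transport states.** Here the lift is trivial, and Step 1 already gives positivity on $\ker E$. The operator $P$ is a positive multiple of the identity plus a finite operator. Integrating the coercive inequality along unforced solutions gives

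$$\langle Px,x\rangle\ge c\int_0^\infty\|e^{t\mathbb A}x\|^2dt>0\qquad(x\ne0).$$

So $P$ is coercive, and Theorem 1 gives $P-\varepsilon I\in\Omega$. ∎

## 8. Proof of Theorem 5

Diophantine conditions are familiar in the control of networks [19]. We use one to obstruct certification. Consider

$$\dot\phi_1=i\phi_1'',\qquad \dot\phi_2=i\alpha^2\phi_2'',\qquad \phi_1(1)=\phi_2(1)=0,\qquad \phi_1'(0)=\alpha^2\phi_2'(0)=-ig,$$

where $g=\phi_1(0)+\phi_2(0)$. In real and imaginary parts, this is a system of the form in [1] with four second-order states.

Integration by parts gives $\operatorname{Re}\langle\mathbb A\phi,\phi\rangle=-|g|^2$. An affine $\phi$ satisfying the boundary conditions therefore has $g=0$, and so vanishes. This is the rank condition of [1]. As in Lemma 7, $\lambda-\mathbb A$ has index zero, so $\mathbb A$ generates a contraction semigroup.

Expand both components in the orthonormal basis $\sqrt2\cos(p\pi s/2)$, with $p$ odd and positive. Let $x_l$ be the coefficients. The corresponding frequencies $\mu_l$ form two families, $(\pi p/2)^2$ and $(\alpha\pi q/2)^2$.

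**A dense set of unstable parameters.** If $\alpha=p/q$ with $p$ and $q$ odd, then $(\cos(p\pi s/2),-\cos(q\pi s/2))$ is an eigenvector with imaginary eigenvalue. The system is not exponentially stable, and these $\alpha$ are dense.

**Uncountably many stable parameters.** Let $\alpha$ be badly approximable, so that $|p-\alpha q|\ge c/q$ for all positive integers $p,q$. There are uncountably many such $\alpha$ in $(1,2)$. Then $|p^2-\alpha^2q^2|\ge c\alpha$, so the $\mu_l$ are uniformly separated.

For real $k$, the equation $(ik-\mathbb A)\phi=F$ gives

$$i(k+\mu_l)x_l+\sqrt2\,g=F_l,\qquad g=\sqrt2\sum_lx_l,\qquad |g|^2\le\|F\|\,\|\phi\|.$$

Let $\mu_{l_0}$ be a frequency nearest to $-k$. All other frequencies are at distance at least half the separation constant from $-k$. Within either family, the $j$-th nearest frequency on either side of $-k$ is at distance at least $(j-1)^2$. Hence $\sum_{l\ne l_0}|k+\mu_l|^{-1}\le C$, uniformly in $k$.

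The first identity now gives $\sum_{l\ne l_0}|x_l|\le C(\|F\|+|g|)$. The second gives the same type of bound for $|x_{l_0}|$. Therefore

$$\|\phi\|\le C\|F\|+C(\|F\|\,\|\phi\|)^{1/2},$$

so $\|\phi\|\le C'\|F\|$ uniformly in $k$. By the Gearhart–Prüss theorem [16, §V.1], a Hilbert space contraction semigroup whose resolvent is bounded on the imaginary axis is exponentially stable.

The set of stable parameters is thus uncountable and has empty interior. Every semialgebraic subset of it is finite. Countably many sufficient semialgebraic tests therefore certify only countably many parameters. ∎
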